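\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\reals}{\mathbf{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\cost}{\operatorname{cost}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{The Complexity of Static Arbitrage Bounds\\ on Basket Option Prices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how hard it is to approximate model-free bounds on a basket call, given quotes on single-asset options and on other baskets. One linear program returns either a static arbitrage, or an exact hedge together with a pricing measure that certifies it to accuracy $\eps$. Up to a polynomial factor, its size is $n^{O(\kappa/\eps^2)}$, where $n$ is the number of assets and $\kappa$ is the total weight of the coordinatewise maximum of the baskets. Its size is also $(b/\eps)^{O(b)}$, where $b$ is the number of distinct baskets. Single-asset quotes count towards neither parameter. Both exponents are optimal up to constant factors, under Gap-ETH and ETH respectively. A second program gives a polynomial-time approximation scheme for swaption matrices and nested indices. In particular, the sharp lower bound given single-asset quotes has a fully polynomial approximation scheme in every dimension, while its exact computation is NP-hard with two strikes per asset.
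\end{abstract}

\noindent\textbf{Keywords:} Arbitrage, Basket Options, Linear Programming, Approximation Schemes, Exponential Time Hypothesis.

\subsection*{Notation}
We write $t_+=\max(t,0)$, $e$ for the vector of ones and $e_i$ for the unit vectors. For a vector $c$ and an index set $I$, $c(I)=\sum_{i\in I}c_i$. All data are rational and $L$ is their total bit length. Logarithms are in base two.

\section{Introduction}

\subsection{Problem setup}

Consider $n\ge2$ assets with prices $x\in\reals^n_+$ at a common maturity, and calls with payoffs
\[
\varphi_j(x)=(w_j^Tx-K_j)_+,\qquad w_j\ge0,\quad K_j\ge0,\qquad j=0,\dots,m .
\]
Interest rates are zero. We rescale so that every asset has forward price one and $w_j^Te\le1$. Option $0$ is the target. Each other option has a bid $\underline p_j$ and an ask $\overline p_j$, which may coincide. The static arbitrage problem is
\begin{equation}\label{eq:primal}
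\begin{array}{ll}
\mbox{max./min.} & \E_\pi\varphi_0(x)\\
\mbox{subject to} & \E_\pi x=e,\qquad \underline p_j\le\E_\pi\varphi_j(x)\le\overline p_j,\quad j=1,\dots,m,
\end{array}
\end{equation}
over probability measures $\pi$ on $\reals^n_+$. We split the quotes into a set $\mathcal S$ of single-asset options, for which $w_j$ is a unit vector, and a set $\mathcal B$ of basket options. We let $J=\mathcal B\cup\{0\}$.

Bertsimas and Popescu \cite{BP} showed that multi-asset problems of this kind are NP-hard. d'Aspremont and El Ghaoui \cite{dAEG} proposed a polynomial-size relaxation of (\ref{eq:primal}) based on convexity of call prices. It is exact for the upper bound when $\mathcal B$ is empty, the case solved in \cite{HLW1}, but it can be loose for the lower bound. Tractable sharp lower bounds are known for two assets \cite{HLW2,PVZ}, and for a forward and one strike per asset \cite{dAEG,PVZ}. For three or more assets the problem is still studied through heuristics with a posteriori certificates \cite{ABV}. For general baskets there are cutting plane methods \cite{NPX} and semidefinite hierarchies \cite{dA,HKKKLM}. They converge, but have no polynomial bound on the running time.

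From the optimization side, (\ref{eq:primal}) is close to multimarginal transport. Dynamic programming solves transport problems of bounded treewidth \cite{AB}, and gives pseudopolynomial linear programs for one sum of integer variables \cite{PARN}. After rounding, these methods can treat a fixed number of baskets of assets with given, finitely supported marginals. They do not cover a growing number of overlapping baskets, and the right dependence on the accuracy was not known.

We measure a market by two numbers, which ignore the quotes in $\mathcal S$:
\[
b=\#\{w_j:j\in J\},\qquad \kappa=\max\Big(1,\ \sum_{i=1}^n\max_{j\in J}w_{ji}\Big).
\]
We call $\kappa$ the \emph{breadth}. It is at most $b$ and can be far smaller. Any number of capitalization-weighted sub-indices, each holding a tenth of the market or more, have $\kappa\le10$. We say that the market has \emph{interval baskets} if, for given positive integers $c_1,\dots,c_n$, each $w_j$ with $j\in J$ has entries $c_i/c(I_j)$ on an interval $I_j\subseteq\{1,\dots,n\}$ and zero elsewhere.

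Our contribution has two parts. The first is an approximation scheme for the general problem (Theorem~\ref{thm:main}). The second shows that no algorithm has a better exponent in $\kappa$ or $b$, beyond a constant factor (Theorems~\ref{thm:eth} and~\ref{thm:gapeth}). Omitting polynomial factors, the times needed for accuracy $\eps$ are as follows.
\begin{center}
\begin{tabular}{lll}
Market & Algorithm & Lower bound\\ \hline
breadth $\kappa$ & $n^{O(\kappa/\eps^2)}$ & $L^{\Omega(\kappa/\eps^2)}$ under Gap-ETH\\
$b$ baskets & $(b/\eps)^{O(b)}$ & $(1/\eps)^{\Omega(b)}$ under ETH\\
single-asset quotes only & $(1/\eps)^{O(1)}$ & NP-hard to solve exactly\\
interval baskets & $(L/\eps)^{O(1/\eps^2)}$ & \\
unrestricted & & NP-hard for some fixed $\eps$
\end{tabular}
\end{center}
The algorithms make no assumption on the support or the tails of $\pi$. The hedges they return are valid on all of $\reals^n_+$.

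The main construction reveals the assets one at a time and keeps a small random sample of the value seen so far. The linear program may choose each asset price after seeing the sample, but the sampling error is a martingale whatever it chooses. Sampling in this way goes back to Maurey \cite{Pis} and, for dense optimization problems, to \cite{AKK}. Writing a dynamic program as a linear program is classical \cite{MRC}. The interval case uses the shifted dissections of Arora \cite{Aro}, with the shifts of Chan \cite{Chan}. The main obstacle to a matching lower bound is that the forward prices must be written down without knowing a solution of the problem we reduce from. We overcome it by secret sharing, an idea taken from zero-knowledge proofs \cite{IKOS}.

Section~\ref{s:dual} recalls duality. Section~\ref{s:relax} derives a relaxation from any compressed model of the baskets, and Section~\ref{s:bounds} builds two such models. Section~\ref{s:tight} proves the lower bounds. Section~\ref{s:ex} discusses examples and limitations.

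\subsection{Hedging duality}\label{s:dual}

A portfolio $(\theta_0,\theta,\lambda)$ holds cash, forwards and quoted options. It pays $\theta_0+\theta^Tx+\sum_{j\ge1}\lambda_j\varphi_j(x)$, and its cost is
\[
\cost(\theta_0,\theta,\lambda)=\theta_0+\theta^Te+\sum_{j\ge1}\big((\lambda_j)_+\overline p_j-(-\lambda_j)_+\underline p_j\big).
\]
A \emph{static arbitrage} is a portfolio of negative cost whose payoff is nonnegative on $\reals^n_+$. Fix $\psi=\varphi_0$ or $\psi=-\varphi_0$. A \emph{hedge} is a portfolio that pays at least $\psi$ on $\reals^n_+$, and $d$ denotes the infimum of the costs of hedges. Thus $d$ is the sharp upper bound in the first case, and $-d$ is the sharp lower bound in the second.

Call $\pi$ \emph{$(\eps,\delta)$-consistent} if it has mean $e$, prices each option in $\mathcal B$ within $\eps$ of its quoted interval, and prices each option in $\mathcal S$ within $\delta$ of its quoted interval. Taking expectations, every hedge and every such measure satisfy
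\begin{equation}\label{eq:weak}
\E_\pi\psi\le\cost(\theta_0,\theta,\lambda)+\eps\|\lambda_{\mathcal B}\|_1+\delta\|\lambda_{\mathcal S}\|_1 .
\end{equation}

\begin{proposition}\label{prop:bits}
If $d$ is finite, it is attained by a hedge of bit length $\poly(L)$.
\end{proposition}
\begin{proof}
The hyperplanes $w_j^Tx=K_j$ cut $\reals^n_+$ into pointed polyhedra on which all payoffs are affine. Being a hedge therefore amounts to one linear inequality for each of their vertices and extreme rays, and each inequality has bit length $\poly(L)$. Splitting $\lambda$ into long and short positions makes the cost linear. The size of a smallest optimal solution of a linear program is polynomial in the dimension and in the size of one inequality \cite[Ch.~10]{Sch}.
\end{proof}

\section{Relaxation for the general case using compressed models}\label{s:relax}

\subsection{Grids and models}

Fix $0<\delta\le\eps\le1/2$. Let $R$ be the least odd integer with $R\ge41/\eps$, and let $\alpha=1/R$. Replacing $\delta$ by $\min(\delta,\alpha)$, we assume $\delta\le\alpha$. Let $\bar K=\max(1,K_0,\dots,K_m)$, and let $B$ be the least power of two with $B\ge2n\bar K/\delta$.

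For an integer $N\ge1$ define the floating point grid
\[
F_N=\{2^rk/N:\ r,k\in\mathbf Z,\ r\ge0,\ 0\le k\le N\}.
\]
Every $t\ge0$ lies between two points of $F_N$ at distance at most $(1+2t)/N$ from each other. For $V\ge1$, the set $F_N\cap[0,V]$ has at most $(N+1)(\log V+2)$ points. Let $G$ consist of $F_R\cap[0,B]$ and all the single-asset strikes.

A \emph{model} consists of a polyhedral cone $\mathcal F$, given by explicit linear constraints, and of linear functions
\[
Z(\mu),\qquad m_{ig}(\mu)\ \ (i\le n,\ g\in G),\qquad \hat p_j(\mu),\ \Delta_j(\mu)\ \ (j\in J)
\]
on it. They represent total mass, marginals, estimated prices and error bounds. The model also includes affine functions $\ell_j$ on $\reals^n$, for $j\in J$, with nonnegative coefficients and $\ell_j(e)\le9\alpha$. We require two properties.
\begin{itemize}
\item[(M1)] From any $\mu\in\mathcal F$ with $Z(\mu)=1$ one can construct, in polynomial time, a description of a random vector $X\in G^n$ such that
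\[
\Prob(X_i=g)=m_{ig}(\mu),\qquad |\E\varphi_j(X)-\hat p_j(\mu)|\le\Delta_j(\mu)\quad(j\in J).
\]
\item[(M2)] For every $x\in G^n$ there is $\mu^x\in\mathcal F$ with $Z(\mu^x)=1$, $m_{i,x_i}(\mu^x)=1$ for all $i$, and $\Delta_j(\mu^x)\le\ell_j(x)$ for all $j\in J$.
\end{itemize}
Applied to $\mu^x$, property (M1) gives $X=x$ almost surely. Hence
\begin{equation}\label{eq:dirac}
|\varphi_j(x)-\hat p_j(\mu^x)|\le\ell_j(x),\qquad j\in J.
\end{equation}
We write $\ell_j(y,Z)=Z\ell_j(y/Z)$, which is linear in $(y,Z)$. For an option $j\in\mathcal S$ on asset $i$ we set $\hat p_j(\mu)=\sum_g(g-K_j)_+m_{ig}(\mu)$.

\subsection{Linear programming relaxation}

Let $Q$ be the set of pairs $(y,p)\in\reals^n\times\reals^{m+1}$ for which some $\mu\in\mathcal F$, with $Z=Z(\mu)$, satisfies
\begin{equation}\label{eq:Q}
\begin{array}{ll}
y_i=\sum_g g\,m_{ig}(\mu), & i=1,\dots,n,\\[2pt]
1\le Z\le1+e^Ty/B,\\[2pt]
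|p_j-\hat p_j(\mu)|\le K_j(Z-1), & j\in\mathcal S,\\[2pt]
|p_j-\hat p_j(\mu)|\le K_j(Z-1)+\ell_j(y,Z)+\alpha(Z+2w_j^Ty), & j\in J,\\[2pt]
\Delta_j(\mu)\le\ell_j(y,Z), & j\in J.
\end{array}
\end{equation}
Allowing a total mass slightly above one accounts for prices beyond $B$. With the sign used in $\psi=\pm\varphi_0$, our relaxation is
\begin{equation}\label{eq:LP}
\begin{array}{ll}
\mbox{maximize} & \pm p_0\\
\mbox{subject to} & (y,p)\in Q,\quad y=e,\quad \underline p_j\le p_j\le\overline p_j,\quad j=1,\dots,m.
\end{array}
\end{equation}

\begin{proposition}\label{prop:relax}
If (\ref{eq:LP}) is infeasible, its dual yields a static arbitrage. Otherwise it has a finite value $v$. Its dual then yields a hedge of cost at most $v$, and its solution yields an $(\eps,\delta)$-consistent measure $\pi$ with $\E_\pi\psi\ge v-\eps$.
\end{proposition}

\begin{proof}
\emph{Step 1: $(x,\varphi(x))\in Q$ for every $x\in\reals^n_+$.} Let $Z=\max(1,\|x\|_\infty/B)$, so that $1\le Z\le1+e^Tx/B$. Round each coordinate of $x/Z$ at random to one of its two neighbours in $G$, preserving its mean. Call the result $X$, and put $\mu=Z\,\E\mu^X$. Then $Z(\mu)=Z$, $y=x$ and $\Delta_j(\mu)\le\ell_j(x,Z)$. For every $j$,
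\[
|Z\varphi_j(x/Z)-\varphi_j(x)|=|(w_j^Tx-ZK_j)_+-(w_j^Tx-K_j)_+|\le K_j(Z-1).
\]
For $j\in\mathcal S$ the strike is in $G$, so $\varphi_j$ is affine between neighbours and $\hat p_j(\mu)=Z\varphi_j(x/Z)$. For $j\in J$, (\ref{eq:dirac}) gives $|\hat p_j(\mu)-Z\,\E\varphi_j(X)|\le\ell_j(x,Z)$. Also $|X_i-x_i/Z|\le\alpha(1+2x_i/Z)$ and $w_j^Te\le1$, so
\[
|Z\,\E\varphi_j(X)-Z\varphi_j(x/Z)|\le\alpha(Z+2w_j^Tx).
\]
Thus (\ref{eq:Q}) holds with $p=\varphi(x)$.

\emph{Step 2: the measure.} Let $(e,p)\in Q$, with witness $\mu$. Then $Z\le1+n/B\le2$ and $2K_j(Z-1)\le\delta$. Apply (M1) to $\mu/Z$ and let $\pi$ be the law of $ZX$, which has mean $e$. For every $j$,
\[
|\E_\pi\varphi_j-Z\,\E\varphi_j(X)|\le K_j(Z-1).
\]
For $j\in\mathcal S$ we have $Z\,\E\varphi_j(X)=\hat p_j(\mu)$, hence $|\E_\pi\varphi_j-p_j|\le\delta$. For $j\in J$ we have
\[
|Z\,\E\varphi_j(X)-\hat p_j(\mu)|\le\Delta_j(\mu)\le\ell_j(e,Z)\le Z\ell_j(e)\le18\alpha .
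\]
Together with (\ref{eq:Q}), this gives $|\E_\pi\varphi_j-p_j|\le\delta+36\alpha+4\alpha\le\eps$. So (\ref{eq:LP}) is bounded, and an optimal solution gives the required $\pi$.

\emph{Step 3: the portfolio.} If (\ref{eq:LP}) is feasible, dualize its last two groups of constraints. Linear programming duality gives $(\theta,\lambda)$ with $\cost(0,\theta,\lambda)+\theta_0\le v$, where
\[
\theta_0=\max_{(y,p)\in Q}\Big(\pm p_0-\theta^Ty-\sum_{j\ge1}\lambda_jp_j\Big).
\]
By Step 1, $(\theta_0,\theta,\lambda)$ is a hedge. If (\ref{eq:LP}) is infeasible, Farkas' lemma gives $(\theta,\lambda)$ with
\[
\cost(0,\theta,\lambda)<\min_{(y,p)\in Q}\Big(\theta^Ty+\sum_{j\ge1}\lambda_jp_j\Big).
\]
Take $\theta_0$ to be minus this minimum. By Step 1, the resulting portfolio is a static arbitrage.
\end{proof}

\section{Upper and lower bounds to any accuracy}\label{s:bounds}

\begin{theorem}\label{thm:main}
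There is a deterministic algorithm which, given a market and $0<\delta\le\eps\le1/2$, returns one of the following:
\begin{itemize}
\item a static arbitrage;
\item a number $v$, a hedge of cost at most $v$, and a description of an $(\eps,\delta)$-consistent measure $\pi$ with $\E_\pi\psi\ge v-\eps$.
\end{itemize}
Its running time is
\[
\poly\big(L,\log(1/\delta)\big)\cdot\min\big\{n^{O(\kappa/\eps^2)},\ (b/\eps)^{O(b)}\big\}.
\]
For interval baskets, the same output can be computed in time $\big(L\log(1/\delta)/\eps\big)^{O(1/\eps^2)}$.
\end{theorem}

By Proposition~\ref{prop:relax}, it suffices to construct models of these sizes. This is done in Propositions~\ref{prop:sample} and~\ref{prop:interval}.

\subsection{Arbitrary baskets}

\begin{proposition}\label{prop:sample}
Every market has a model that can be constructed within the first time bound of Theorem~\ref{thm:main}.
\end{proposition}

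\begin{proof}
Let $\rho_i=\kappa^{-1}\max_{j\in J}w_{ji}$, so that $\rho^Te\le1$. Let $T=\lceil\kappa/\alpha^2\rceil$. For $j\in J$ let $z_{ji}=\lfloor w_{ji}/(\alpha\rho_i)\rfloor$, with $z_{ji}=0$ if $\rho_i=0$. Then
\begin{equation}\label{eq:z}
0\le w_{ji}-\alpha\rho_iz_{ji}\le\alpha\rho_i,\qquad \alpha z_{ji}\le\kappa .
\end{equation}

\emph{Runs.} A state is a triple $(h,c,u)$, where $h\in[1,B]$ is a power of two, $c\ge0$ is an integer and $u\in\mathbf Z_+^J$. It is \emph{open} if $c\le2T$ and \emph{full} otherwise. A \emph{run} starts in a state $(h,0,0)$ and has $n$ stages. At stage $i$ a value $X_i\in G$ with $\rho_iX_i\le h$ is chosen. The choices of $h$ and $X_i$ are arbitrary; they may be random and may depend on the past.

If the state is full, it does not change. If it is open, put $\xi_i=T\rho_iX_i/h\in[0,T]$. A fresh coin draws $k_i\in\{\lfloor\xi_i\rfloor,\lceil\xi_i\rceil\}$ with mean $\xi_i$. We then add $k_i$ to $c$, and $k_iz_{ji}$ to $u_j$ for each $j$. The final state gives the estimate
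\[
A_j=\alpha hu_j/T
\]
of the basket value $w_j^TX$.

\emph{The cone.} There is a variable $\mu_i(\omega,g)\ge0$ for each stage $i$, each state $\omega$ reachable just before that stage, and each allowed value $g$. The constraints say that $\sum_g\mu_{i+1}(\omega,g)$ equals the mass that $\mu_i$ sends to $\omega$ under the transition probabilities above. Let $Z$ be the total mass of $\mu_1$, and let $m_{ig}=\sum_\omega\mu_i(\omega,g)$.

For any run, the probabilities of being in state $\omega$ and choosing $g$ at stage $i$ form a point of this cone with $Z=1$. Conversely, any point with $Z=1$ arises in this way from a Markov run: start according to the state marginal of $\mu_1$, and in state $\omega$ choose $g$ with probability proportional to $\mu_i(\omega,g)$. Define
\[
\hat p_j(\mu)=\E(A_j-K_j)_+,\qquad
\Delta_j(\mu)=\E\Big[\alpha\rho^TX+\frac\alpha2(h+w_j^TX)+\kappa\sum_{i\ \mathrm{full}}\rho_iX_i\Big],
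\]
where the last sum is over stages entered in a full state. Both expressions are linear in $\mu$, and we extend them linearly to the cone.

\emph{Property (M1).} In any run,
\[
w_j^TX-A_j=\sum_i(w_{ji}-\alpha\rho_iz_{ji})X_i+\sum_{i\ \mathrm{full}}\alpha\rho_iz_{ji}X_i-M,
\qquad
M=\sum_{i\ \mathrm{open}}\frac{\alpha hz_{ji}}{T}(k_i-\xi_i).
\]
By (\ref{eq:z}), the first two sums are nonnegative, and at most $\alpha\rho^TX$ and $\kappa\sum_{i\ \mathrm{full}}\rho_iX_i$ respectively. The terms of $M$ are martingale differences, because each coin is tossed after $X_i$ is chosen. The conditional variance of $k_i$ is at most $\xi_i$. By (\ref{eq:z}), that of the $i$th term is at most
\[
\Big(\frac{\alpha hz_{ji}}T\Big)^2\xi_i=\frac hT(\alpha z_{ji})(\alpha\rho_iz_{ji})X_i\le\frac{h\kappa}Tw_{ji}X_i\le\alpha^2h\,w_{ji}X_i .
\]
Since $h$ is fixed at the start of the run, $\E[M^2/h]\le\alpha^2\E w_j^TX$. The inequality $|M|\le\alpha h/2+M^2/(2\alpha h)$ now gives $\E|M|\le\frac\alpha2\E(h+w_j^TX)$. Hence $\E|A_j-w_j^TX|\le\Delta_j(\mu)$. Call payoffs are $1$-Lipschitz in the basket value, so (M1) follows.

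\emph{Property (M2).} Given $x\in G^n$, let $h$ be the least power of two that is at least $\max(1,\rho^Tx)$. Then $h\le B$ and $h\le1+2\rho^Tx$. Choose $X=x$, and toss all $n$ coins independently in advance. The sum $\sum_ik_i$ has mean and variance at most $T$. A full state occurs only if this sum exceeds $2T$, which has probability at most $1/T$ by Chebyshev's inequality. As $\kappa/T\le\alpha$,
\[
\Delta_j(\mu^x)\le\ell_j(x):=\alpha\Big(\tfrac12+3\rho^Tx+\tfrac12w_j^Tx\Big),\qquad \ell_j(e)\le4\alpha .
\]

\emph{Size.} Every reachable state has $c\le3T$. Given $h$, a state is determined by the integers $k_i$ drawn so far, whose sum is at most $3T$. This leaves at most $(n+1)^{3T}$ possibilities. Also, $u$ has at most $b$ distinct coordinates, each an integer in $[0,3T\kappa/\alpha]$. This leaves at most $(3T+1)(3T\kappa/\alpha+1)^b$ possibilities, which is $(b/\eps)^{O(b)}$ because $\kappa\le b$. There are $\log B+1$ values of $h$, and $|G|\le m+(R+1)(\log B+2)$. The reachable states are listed by a forward search.
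\end{proof}

\subsection{Interval baskets}

Interval baskets can have breadth $n$. We use instead the fact that a short interval rarely meets the boundary of a much longer dyadic cell.

\begin{proposition}\label{prop:interval}
A market with interval baskets has a model that can be constructed in time $(L\log(1/\delta)/\eps)^{O(1/\eps^2)}$.
\end{proposition}

\begin{proof}
Let $C_i=c_1+\dots+c_i$, $a=\lceil\log R\rceil$, $D=\lceil\log C_n\rceil+a$ and $N=Rn(D+2)$.

\emph{Trees.} For each \emph{shift} $k\in\{0,\dots,R-1\}$, place asset $i$ at the point $C_i+k2^D/R$. A \emph{cell} of height $H\in\{0,\dots,D+1\}$ is a dyadic subinterval of $[0,2^{D+1})$ of length $2^H$, closed on the left. The cells form a binary tree. A cell of height zero contains at most one asset, and at most $n(D+2)$ cells contain an asset.

Given $x\in G^n$, assign a number to each cell. An empty cell gets zero. The cell of height zero containing asset $i$ gets $c_ix_i$, rounded down to $F_N$. Any other cell gets the sum of the numbers of its two children, rounded down to $F_N$. The \emph{state} of a cell lists its own number and those of its descendants at most $2a$ levels below. It has at most $8R^2$ entries, all in $F_N\cap[0,C_nB]$, and it is a function of the states of the two children.

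\emph{Estimates.} Fix $j\in J$, write $I=I_j$, and let $l=\lceil\log c(I)\rceil$. The assets of $I$ span a length less than $2^l$. Call a shift \emph{good} if they all lie in one cell of height $l+a$. Since $R$ is odd and $l+a\le D$, the $R$ shifts are equally spaced modulo $2^{l+a}$, at distance $2^{l+a}/R\ge2^l$. So at most one shift is bad.

For a good shift, take the cells of height $\max(l-a,0)$ whose first asset belongs to $I$. Let $I'$ be the set of assets in these cells, and let $A_j$ be the sum of their numbers divided by $c(I)$. Then $A_j$ can be read from the state of the cell of height $l+a$ containing $I$. Every asset of the symmetric difference $I\triangle I'$ lies in one of the two small cells containing an end of $I$, and is not the first asset of that cell. The assets of a small cell other than the first have total weight at most $2^{l-a}\le2\alpha c(I)$. Hence $c(I\triangle I')\le4\alpha c(I)$. For a bad shift, set $A_j=0$ and $I'=\emptyset$.

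At most $n(D+2)$ roundings affect $A_j$, and each loses at most $(1+2\sum_{i\in I'}c_ix_i)/N$. So for every shift,
\begin{equation}\label{eq:tree}
|A_j-w_j^Tx|\le\ell_{jk}(x):=\alpha+\frac1{c(I)}\Big(2\alpha\sum_{i\in I'}c_ix_i+\sum_{i\in I\triangle I'}c_ix_i\Big).
\end{equation}
We have $\ell_{jk}(e)\le8\alpha$ for a good shift and $\ell_{jk}(e)=1+\alpha$ for a bad one. The average $\ell_j=R^{-1}\sum_k\ell_{jk}$ thus satisfies $\ell_j(e)\le9\alpha$.

\emph{The cone.} For each shift, the variables are a nonnegative measure on $G$ for each asset, and a nonnegative measure on pairs of reachable child states for each nonempty cell of positive height. Each of these induces a measure on the state of its own cell. For every nonempty cell other than the root, we require this induced measure to equal the corresponding marginal of its parent's measure. All measures of shift $k$ then have the same mass $Z_k$. Let $y^k$ be the vector of first moments of its asset measures.

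Let $Z=\sum_kZ_k$, and let $m_{ig}$ be the sum over shifts of the measures of asset $i$. Let $\hat p_j$ be the sum over good shifts of the integral of $(A_j-K_j)_+$. Let $\Delta_j=\sum_k\ell_{jk}(y^k,Z_k)$.

If $Z=1$, draw $k$ with probability $Z_k$, and draw the pair of states below the root. Then descend the tree. At each nonempty cell, draw the pair of child states, or the asset value, conditionally on the state of that cell. Given $k$, each cell has the prescribed law, and the states drawn are those computed from the resulting vector $X$. So (\ref{eq:tree}) gives (M1). For (M2), put mass $1/R$ on the states computed from $x$ under each shift.

There are at most $Rn(D+2)$ measures, each on at most $|G|+|F_N\cap[0,C_nB]|^{16R^2}$ points. This gives the time bound.
\end{proof}

\subsection{Approximation of the sharp bounds}

Theorem~\ref{thm:main} allows the measure to miss the quotes slightly. The next result converts this into a guarantee on the sharp bound itself.

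\begin{corollary}\label{cor:sharp}
Suppose that some measure satisfies the constraints of (\ref{eq:primal}), and prices every option of $\mathcal B$ at least $\eta\in(0,1]$ inside its bid and ask. Given $\eta$ and $\eps\in(0,1/2]$, a hedge of cost at most $d+\eps$ can be computed in time
\[
\poly(L)\cdot\min\big\{n^{O(\kappa/(\eta\eps)^2)},\ (b/(\eta\eps))^{O(b)}\big\},
\]
and in time $(L/(\eta\eps))^{O(1/(\eta\eps)^2)}$ for interval baskets. In particular, given any consistent single-asset quotes, both sharp bounds and the corresponding portfolios can be computed to accuracy $\eps$ in time $\poly(L,1/\eps)$.
\end{corollary}

\begin{proof}
Let $\pi_0$ be the measure in the statement. There is no arbitrage and $d$ is finite. Take an optimal hedge as in Proposition~\ref{prop:bits}, so that $\|\lambda_{\mathcal S}\|_1\le2^{P(L)}$ for a fixed polynomial $P$. Its expected payoff under $\pi_0$ shows that $\E_{\pi_0}\psi+\eta\|\lambda_{\mathcal B}\|_1\le d$. Since $w_0^Tx$ hedges $\varphi_0$ and zero hedges $-\varphi_0$, we also have $d-\E_{\pi_0}\psi\le1$. Thus $\|\lambda_{\mathcal B}\|_1\le1/\eta$.

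Apply Theorem~\ref{thm:main} with $\eps'=\eta\eps/3$ and $\delta=2^{-P(L)}\eps'$. By (\ref{eq:weak}),
\[
d\le v\le d+\eps'+\eps'/\eta+\eps'\le d+\eps .
\]
If $\mathcal B$ is empty, take $b=\eta=1$.
\end{proof}

\section{Tightness of the running times}\label{s:tight}

We prove the lower bounds for a decision problem. The \emph{$\eps$-consistency problem} is to distinguish markets in which some measure satisfies the constraints of (\ref{eq:primal}) from markets with no $(\eps,\eps)$-consistent measure. Theorem~\ref{thm:main} with $\delta=\eps$ solves it: it cannot return an arbitrage in the first case, and must return one in the second. The target plays no role here, and we take it equal to a quoted basket.

We use two standard hypotheses.
\begin{itemize}
\item ETH says that 3-SAT requires time exponential in the number of variables. By sparsification \cite{IPZ} and the linear reduction of \cite{Schae}, it implies that for some $c_1>0$, positive 1-in-3 SAT with $r$ clauses cannot be solved in time $O(2^{c_1r})$.
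\item Gap-ETH \cite{Din,MR}, combined with the degree reduction of \cite{PY}, gives constants $c_2,\gamma,D>0$ with the following property. Consider 3-CNF formulas with $M$ clauses, each variable occurring in at most $D$ of them. No algorithm running in time $O(2^{c_2M})$ distinguishes satisfiable formulas from those in which every assignment violates at least $\gamma M$ clauses.
\end{itemize}

\subsection{Two strikes per asset}

For $a>0$ and $t\ge0$,
\begin{equation}\label{eq:dist}
\operatorname{dist}(t,\{0,a\})=t-2(t-a/2)_++2(t-a)_+ .
\end{equation}
Call asset $i$ \emph{binary with size $a_i$} if its calls struck at $a_i/2$ and $a_i$ are quoted at exactly $1/2$ and $0$. A variable in $\{0,a_i\}$ with mean one matches these quotes. Call a basket $w$ \emph{pinned} if its call struck at $w^Te$ is quoted at zero. Each market below consists of binary assets and pinned baskets.

\begin{proposition}\label{prop:round}
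In such a market, let $x$ have an $(\eps,\eps)$-consistent law. Round each $x_i$ to a nearest point $\tilde x_i$ of $\{0,a_i\}$. Then $\E|w^T(\tilde x-e)|\le6\eps$ for every pinned basket $w$.
\end{proposition}
\begin{proof}
By (\ref{eq:dist}), $\E|x_i-\tilde x_i|\le4\eps$. Since $x$ has mean $e$, $\E|w^T(x-e)|=2\E(w^T(x-e))_+\le2\eps$. Now use $w^Te\le1$.
\end{proof}

\subsection{Few baskets}

The link between subset sums and bounds with given marginals is well known \cite{KF,Haus}. We use a version with several sums.

\begin{theorem}\label{thm:eth}
Under ETH there is $c>0$ such that, for each fixed $b\ge1$, the $\eps$-consistency problem with at most $b$ baskets cannot be solved in time $(1/\eps)^{cb}\poly(L)$. Unless $\mathrm P=\mathrm{NP}$, the sharp lower bound given forwards and two strikes per asset cannot be computed to accuracy $\eps$ in time $\poly(L,\log(1/\eps))$.
\end{theorem}

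\begin{proof}
Take an instance of positive 1-in-3 SAT with $r$ clauses. Introduce a sign $\sigma_i\in\{\pm1\}$ for each variable, and one extra sign. For each clause, require the sum of its three signs and the extra sign to vanish. These equations are invariant under $\sigma\mapsto-\sigma$. Fixing the extra sign to $+1$ shows that they are solvable exactly when the instance is.

Split the equations into at most $b$ groups of size at most $g=\lceil r/b\rceil$. For a group with coefficient vectors $A_0,A_1,\dots$, put $w=5^{-g}\sum_l5^lA_l$, so that $w^Te<1$. Each $A_l^T\sigma/2$ is an integer in $[-2,2]$. By uniqueness of balanced base five expansions, $w^T\sigma=0$ if all equations of the group hold, and $|w^T\sigma|\ge2\cdot5^{-g}$ otherwise.

Use one binary asset of size two for each sign, and pin these baskets. If $\sigma$ is a solution, the uniform law on $e+\sigma$ and $e-\sigma$ matches all quotes. If there is no solution, then $\sum_w|w^T(\tilde x-e)|\ge2\cdot5^{-g}$ for every $\tilde x\in\{0,2\}^n$. Proposition~\ref{prop:round} then excludes an $(\eps,\eps)$-consistent measure for $\eps=5^{-g}/(4b)$. Since $(1/\eps)^{cb}\le(20b)^{cb}5^{cr}$, the first claim follows for small $c$.

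For the second claim take $b=1$, and make the basket call the target instead of quoting it. If a solution exists, the lower bound is zero. Otherwise, for all $x\ge0$,
\[
(w^T(x-e))_+\ge5^{-r}+\tfrac12w^T(x-e)-\tfrac12\sum_iw_i\operatorname{dist}(x_i,\{0,2\}).
\]
By (\ref{eq:dist}), the right-hand side is a portfolio worth $5^{-r}$. So the lower bound is at least $5^{-r}$.
\end{proof}

With one strike per asset, the sharp lower bound is a linear program of polynomial size \cite{dAEG,PVZ}. Two strikes is therefore the exact threshold for hardness.

\subsection{Bounded breadth}

\begin{theorem}\label{thm:gapeth}
Under Gap-ETH there are $c,\eps_0>0$ such that, for every fixed $\kappa\ge1$ and $\eps\in(0,\eps_0]$, the $\eps$-consistency problem on markets of breadth at most $\kappa$ cannot be solved in time $O(L^{c\kappa/\eps^2})$. This holds even with two strikes per asset. If the breadth is unrestricted, the problem is NP-hard for some fixed $\eps>0$.
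\end{theorem}

\begin{proof}
Take a formula as in Gap-ETH. Let $s\ge4$ and $t\ge s/8$ be integers, to be chosen later, with $t\le M$. Split the clauses into $t$ nonempty groups of size at most $g=\lceil M/t\rceil\le2M/t$.

\emph{Shares.} Over $\mathbf F_2$, clause $C$ is satisfied exactly when a polynomial $q_C$ of degree at most three vanishes. Write each variable $v$ as a sum of four \emph{shares} $V_{v,l}$, $l\in\mathbf Z_4$. After this substitution, each monomial of $q_C$ misses at least one share index. Hence
\[
q_C=\sum_{l\in\mathbf Z_4}q_{C,l},
\]
where $q_{C,l}$ involves no share of index $l$.

\emph{Blocks.} There is a block for each group and each $l\in\mathbf Z_4$. A \emph{label} of this block gives a bit to each share $V_{v,l'}$ with $l'\ne l$ and $v$ occurring in the group. It also gives a bit $Y_{C,l}$ to each clause $C$ of the group. Block $S$ thus has $Q_S\le2^{10g}$ labels. For each label $a$ of $S$ we create a binary asset $x_{S,a}$ of size $Q_S$, and we write $y_{S,a}=x_{S,a}/Q_S$.

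\emph{Tests.} There are three kinds of tests.
\begin{enumerate}
\item[(i)] For each $C$ and $l$, the bit $Y_{C,l}+q_{C,l}$ of block $l$ equals the bit $Y_{C,l+1}$ of block $l+1$ of the same group.
\item[(ii)] For each share and each pair of blocks that hold it, the two values agree.
\item[(iii)] For each block, exactly one label is selected. This test is repeated $g$ times.
\end{enumerate}
Each test $\tau$ is written as an equation $\Lambda_\tau(x)=1$. For a test comparing a bit $\beta$ of block $S$ with a bit $\beta'$ of block $S'$, let
\[
\Lambda_\tau(x)=\sum_{a:\,\beta(a)=1}y_{S,a}+\sum_{a':\,\beta'(a')=0}y_{S',a'} .
\]
For a test of kind (iii), let $\Lambda_\tau(x)=\sum_ay_{S,a}$. Every bit that is compared equals one on exactly half the labels of its block. Hence $\Lambda_\tau(e)=1$ for all tests.

\emph{Baskets.} A block takes part in at most $2g+27Dg+g\le N:=30Dg$ tests. Greedily colour the tests with at most $2N$ colours, so that tests of the same colour involve disjoint blocks. Cut each colour class into \emph{packs} of at most $s$ tests. The number of packs is
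\[
P\le2N+4tN/s\le20tN/s\le1200DM/s .
\]
For each pack and each subset $I$ of it, we pin the basket
\[
w^Tx=\frac1s\sum_{\tau\in I}\Lambda_\tau(x).
\]
It satisfies $w^Te=|I|/s\le1$. Asset $(S,a)$ has weight at most $1/(sQ_S)$ in every basket, and there are $4t$ blocks. So the breadth is at most $\max(1,4t/s)$.

\emph{Satisfiable formulas.} Fix a satisfying assignment. Independently for each variable, draw its four shares uniformly subject to their sum. Draw the bits $Y_{C,0}$ uniformly and independently, and set $Y_{C,l+1}=Y_{C,l}+q_{C,l}$. This recursion closes up around $\mathbf Z_4$ because $q_C=0$. Each block now has a label. Set $x_{S,a}=Q_S$ for that label, and $x_{S,a}=0$ for the others. All tests hold, so every pinned call pays zero.

Any three shares of a variable are independent and uniform. Given all the shares, the bits $Y_{C,l}$ for a fixed $l$ are independent and uniform. So the label of each block is uniform, \emph{whichever satisfying assignment was used}. Every asset therefore has mean one, and all quotes are matched exactly.

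\emph{Unsatisfiable formulas.} Suppose that every assignment violates at least $\gamma M$ clauses. Fix any $\tilde x$ with all $\tilde x_{S,a}\in\{0,Q_S\}$, and let $F$ be the number of tests with $\Lambda_\tau(\tilde x)\ne1$. At most $F/g$ blocks fail to select exactly one label; give them arbitrary labels. The resulting labelling fails at most $F+NF/g\le31DF$ tests of kinds (i) and (ii).

Read each share from any block that holds it, and sum the shares to get an assignment. A clause is satisfied if its four tests of kind (i) pass and all tests of kind (ii) on its variables pass. A failed test affects at most $D$ clauses. Hence $F\ge\gamma M/(31D^2)$.

Consider a pack with $f$ violated tests. The numbers $d_\tau=\Lambda_\tau(\tilde x)-1$ are integers, and $f$ of them are nonzero. Let $I$ be a uniformly random subset of the pack. It has the same law as its complement. Khintchine's inequality $\E|\sum\pm d_\tau|\ge(\sum d_\tau^2/2)^{1/2}$ for independent signs \cite{Sza} therefore gives
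\[
\E_I\Big|\sum_{\tau\in I}d_\tau\Big|\ge\frac12\,\E\Big|\sum_\tau\pm d_\tau\Big|\ge\frac{\sqrt f}3\ge\frac f{3\sqrt s}.
\]
Now choose the pack uniformly too. This defines a random pinned basket $w$, whose law does not depend on $\tilde x$, with
\[
\E_w|w^T(\tilde x-e)|\ge\frac F{3s^{3/2}P}\ge\frac{\gamma_1}{\sqrt s}.
\]
Here $\gamma_1>0$ depends only on $\gamma$ and $D$. By Proposition~\ref{prop:round}, no $(\eps,\eps)$-consistent measure exists if $\eps\le\gamma_1/(7\sqrt s)$.

\emph{Parameters.} Given $\kappa$ and a sufficiently small $\eps$, take $s=\lfloor(\gamma_1/(7\eps))^2\rfloor\ge4$ and $t=\lfloor\kappa s/4\rfloor\ge\kappa s/8$. The breadth is at most $\kappa$, and $t\ge c_3\kappa/\eps^2$ for a constant $c_3>0$ depending only on $\gamma_1$. There are at most $4t\,2^{10g}$ assets and $2^sP$ baskets. For fixed $\kappa,\eps$ and large $M$, this gives $L\le2^{11g}\le2^{22M/t}$.

The market is built in time $2^{O(M/t)}$. An algorithm running in time $O(L^{c\kappa/\eps^2})$ would decide it in time $O(2^{22cM/c_3})$. For small enough $c$ and $\eps_0$, both times are $O(2^{c_2M})$, which contradicts Gap-ETH.

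Finally, with $s=4$ and $t=M$ the construction takes polynomial time. The gap problem for formulas with bounded occurrences is NP-hard for some constants $\gamma,D$ \cite{ALMSS,PY}. This proves the last claim, with $\eps=\gamma_1/14$.
\end{proof}

\section{Examples and limitations}\label{s:ex}

\subsection{Basket bounds given single-asset quotes}
Here $b=1$. Corollary~\ref{cor:sharp} computes the sharp lower bound, with a valid sub-replicating portfolio, in time $\poly(L,1/\eps)$ for any numbers of assets and strikes. The number of states per asset is a polynomial in $1/\eps$ times $\log B+1$. By Theorem~\ref{thm:eth}, no formula that can be evaluated in polynomial time extends the known one-strike bounds to two strikes, unless $\mathrm P=\mathrm{NP}$.

\subsection{Basket bounds given other baskets}
Options on a fixed number of indices, at any number of strikes, can be checked against all single-stock quotes in fully polynomial time. Options on arbitrarily many broad sub-indices have bounded $\kappa$, and can be checked in polynomial time for each fixed accuracy.

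Swaptions motivate much of \cite{dAEG}. With frozen annuity weights and a common maturity, swap rates are interval baskets of forward rates, and caplets are single-asset options. The interval case of Theorem~\ref{thm:main} thus covers a full swaption matrix at all strikes. It also covers any hierarchy of capitalization-weighted indices in which two indices are either nested or disjoint, since the assets can be ordered to make each index an interval.

\subsection{Limitations}
The errors are additive, as a fraction of the forward price. The proof of Theorem~\ref{thm:eth} shows that no finite relative error is achievable in polynomial time unless $\mathrm P=\mathrm{NP}$, even for $b=1$. The two bounds in $b$ match when $\eps\le1/b$; we have not shown that the factor $b^{O(b)}$ is needed. We do not claim that the exponent for interval baskets is optimal. The constants in all the exponents are large, and we have not tested the programs numerically.

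\begin{thebibliography}{99}
\small
\bibitem{ABV} M.~H. Abou Daya, C. Bernard, S. Vanduffel. Feasible sub-replicating portfolios for basket options via the block rearrangement algorithm. arXiv:2611.26119, 2026.
\bibitem{AB} J. Altschuler, E. Boix-Adser\`a. Polynomial-time algorithms for multimarginal optimal transport problems with structure. \emph{Math. Program.} 199, 2023.
\bibitem{Aro} S. Arora. Polynomial time approximation schemes for Euclidean traveling salesman and other geometric problems. \emph{J. ACM} 45, 1998.
\bibitem{AKK} S. Arora, D. Karger, M. Karpinski. Polynomial time approximation schemes for dense instances of NP-hard problems. \emph{J. Comput. System Sci.} 58, 1999.
\bibitem{ALMSS} S. Arora, C. Lund, R. Motwani, M. Sudan, M. Szegedy. Proof verification and the hardness of approximation problems. \emph{J. ACM} 45, 1998.
\bibitem{BP} D. Bertsimas, I. Popescu. On the relation between option and stock prices: a convex optimization approach. \emph{Oper. Res.} 50, 2002.
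\bibitem{Chan} T. Chan. Approximate nearest neighbor queries revisited. \emph{Discrete Comput. Geom.} 20, 1998.
\bibitem{dA} A. d'Aspremont. A harmonic analysis solution to the static basket arbitrage problem. arXiv:math/0309048, 2003.
\bibitem{dAEG} A. d'Aspremont, L. El Ghaoui. Static arbitrage bounds on basket option prices. \emph{Math. Program.} 106, 2006.
\bibitem{Din} I. Dinur. Mildly exponential reduction from gap-3SAT to polynomial-gap label-cover. ECCC TR16-128, 2016.
\bibitem{Haus} U.-U. Haus. Bounding stochastic dependence, joint mixability of matrices, and multidimensional bottleneck assignment problems. \emph{Oper. Res. Lett.} 43, 2015.
\bibitem{HKKKLM} D. Henrion, F. Kirschner, E. de Klerk, M. Korda, J.-B. Lasserre, V. Magron. Revisiting semidefinite programming approaches to options pricing: complexity and computational perspectives. arXiv:2111.07701, 2021.
\bibitem{HLW1} D. Hobson, P. Laurence, T.-H. Wang. Static-arbitrage upper bounds for the prices of basket options. \emph{Quant. Finance} 5, 2005.
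\bibitem{HLW2} D. Hobson, P. Laurence, T.-H. Wang. Static-arbitrage optimal subreplicating strategies for basket options. \emph{Insurance Math. Econom.} 37, 2005.
\bibitem{IPZ} R. Impagliazzo, R. Paturi, F. Zane. Which problems have strongly exponential complexity? \emph{J. Comput. System Sci.} 63, 2001.
\bibitem{IKOS} Y. Ishai, E. Kushilevitz, R. Ostrovsky, A. Sahai. Zero-knowledge from secure multiparty computation. \emph{STOC}, 2007.
\bibitem{KF} V. Kreinovich, S. Ferson. Computing best-possible bounds for the distribution of a sum of several variables is NP-hard. \emph{Internat. J. Approx. Reason.} 41, 2006.
\bibitem{MR} P. Manurangsi, P. Raghavendra. A birthday repetition theorem and complexity of approximating dense CSPs. \emph{ICALP}, 2017.
\bibitem{MRC} R.~K. Martin, R. Rardin, B. Campbell. Polyhedral characterization of discrete dynamic programming. \emph{Oper. Res.} 38, 1990.
\bibitem{NPX} A. Neufeld, A. Papapantoleon, Q. Xiang. Model-free bounds for multi-asset options using option-implied information and their exact computation. \emph{Management Sci.} 69, 2023.
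\bibitem{PARN} D. Padmanabhan, S.~D. Ahipasaoglu, A. Ramachandra, K. Natarajan. Extremal probability bounds in combinatorial optimization. arXiv:2109.01591, 2021.
\bibitem{PY} C. Papadimitriou, M. Yannakakis. Optimization, approximation, and complexity classes. \emph{J. Comput. System Sci.} 43, 1991.
\bibitem{PVZ} J. Pe\~na, J. Vera, L. Zuluaga. Static-arbitrage lower bounds on the prices of basket options via linear programming. \emph{Quant. Finance} 10, 2010.
\bibitem{Pis} G. Pisier. Remarques sur un r\'esultat non publi\'e de B. Maurey. \emph{S\'eminaire d'Analyse Fonctionnelle}, \'Ecole Polytechnique, 1980--81.
\bibitem{Schae} T. Schaefer. The complexity of satisfiability problems. \emph{STOC}, 1978.
\bibitem{Sch} A. Schrijver. \emph{Theory of Linear and Integer Programming}. Wiley, 1986.
\bibitem{Sza} S. Szarek. On the best constants in the Khinchin inequality. \emph{Studia Math.} 58, 1976.
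\end{thebibliography}

\end{document}
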